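\documentclass[a4paper]{amsart}

\usepackage{amsfonts,amssymb,amsthm,amsmath}

\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\NA}{NA}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\tr}{tr}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Co}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{De}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{No}[Th]{Notation}

\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\wt}{\widetilde}

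\numberwithin{equation}{section}

\begin{document}

\title{Group extensions realize the A-theoretic nil-terms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove a Kan--Thurston theorem for fibrations. Given a fibration
with homotopy finite fiber over a finite aspherical complex, its
fiberwise suspension is the fiberwise plus construction of a split
extension of groups with finite classifying spaces. It follows that
every class in the algebraic $K$-theory $A(Y)$ of a finite aspherical
complex $Y$, and in particular every class in the nil-terms
$\NA_\pm(\ast)$, is the parametrized Euler characteristic of such an
extension, after a base change which is injective in every cohomology
theory.

We give two applications. There are extensions of groups with finite
classifying spaces, already with quotient $\ZZ^2$, which are not
realized by any bundle of compact topological manifolds. And the
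Bismut--Lott index theorem fails for the homology of the kernel of
such an extension.
\end{abstract}

\maketitle

\section{Introduction}

Let $A(Y)$ be Waldhausen's algebraic $K$-theory spectrum of a space
$Y$, and let $\Wh(Y)$ be the cofiber of the assembly map
$Y_+ \wedge A(\ast) \ra A(Y)$. For the circle, the fundamental theorem
of \cite{fund1} identifies this cofiber with a pair of nil-terms,
\begin{equation} \label{fund}
\Wh(S^1) \simeq \NA_+(\ast) \times \NA_-(\ast).
\end{equation}
Grunewald, Klein and Macko \cite{GKM} equipped the nil-terms with
Frobenius and Verschiebung operations and, for an odd prime $p$, found
their first $p$-torsion in dimensions $2p-2$ and $2p-1$. Hesselholt
\cite{Hesselholt} determined the homotopy groups up to dimension $3$.
In both papers the nil-terms are applied to a question of uniqueness:
they give non-trivial families of homeomorphisms of aspherical
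manifolds. Here we study the corresponding question of existence.

Recall that a group is of \emph{type F} if it has a finite classifying
space. An extension of groups of type F
\begin{equation} \label{ext}
1 \lra \pi \lra \Gamma \lra Q \lra 1
\end{equation}
gives a fibration $B\Gamma \ra BQ$ with fiber $B\pi$. We call the
extension \emph{geometric} if this fibration is fiber homotopy
equivalent to a bundle of compact topological manifolds. The manifolds
may have boundary and may be of any dimension. For instance, every
extension is geometric if $\pi$ is free abelian or the fundamental
group of a closed hyperbolic surface.

Dwyer, Weiss and Williams \cite{DWW} showed that a fibration with
homotopy finite fiber $F$ is equivalent to a bundle of compact
manifolds if and only if its parametrized Wall obstruction vanishes.
This is a class in the twisted cohomology of the base with
coefficients in $\Wh(F)$, see also \cite{Steimle}. Its first component
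is the Whitehead torsion of the monodromy \cite[section 11]{FLS}, which
is conjectured to vanish when $F$ is aspherical. More generally, the
Farrell--Jones conjecture \cite{ELPUW} predicts that $\Wh(B\pi)$ is
assembled from copies of (\ref{fund}). So the problem is whether the
nil-terms ever occur as the obstruction of a group extension. For
general fibrations they do, because one can let matrices act on a
wedge of spheres. An aspherical fiber contains no essential spheres of
dimension at least two, and we know of no earlier example with such a
fiber.

Our main result says that there is no restriction at all. A map
$B\Gamma \ra Y$ turns the parametrized Euler characteristic of
\cite{DWW} into an untwisted class $\chi_Y(B\Gamma) \in A(Y)^0(BQ)$.
Its image $w_Y(B\Gamma) \in \Wh(Y)^0(BQ)$ is zero if the extension is
geometric. We call a map $c \colon B \ra K$ \emph{stably split} if
$\Sigma^\infty_+ c$ has a section. Then $c^\ast$ is split injective in
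every cohomology theory.

\begin{Th} \label{thm-real}
Let $Y$ be a connected finite aspherical complex, let $K$ be a
connected finite complex and let $\xi \in A(Y)^0(K)$. Then there are a
split extension \textup{(\ref{ext})} of groups of type F, a map
$B\Gamma \ra Y$ and a stably split map $c \colon BQ \ra K$ such that
\[
\chi_Y(B\Gamma) = c^\ast \xi .
\]
In particular, for every non-zero $x \in \pi_k \NA_\pm(\ast)$ there is
a non-geometric extension with $w_{S^1}(B\Gamma) = c^\ast x \neq 0$,
where $c \colon BQ \ra S^k$.
\end{Th}

The reason is a statement in which $K$-theory does not appear. Kan and
Thurston \cite{KT} proved that every connected complex receives an
acyclic map from an aspherical one. Baumslag, Dyer and Heller
\cite{BDH} showed that the latter can be taken finite if the former is,
see also \cite{Maunder}, \cite{Leary}. These results do not solve the
analogous problem for a fibration over $BQ$. Applied to the fiber, the
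finite constructions are natural only for simplicial automorphisms,
and these have finite order. Applied to the total space, they give a
group mapping onto $Q$, but no finiteness for the kernel. We prove the
following.

\begin{Th} \label{thm-KT}
Let $Q$ be a group of type F and let $W \ra BQ$ be a fibration whose
fiber $F$ is non-empty and homotopy finite. Then there are a group
$\pi$ of type F, an action of $Q$ on $\pi$ and an acyclic map over $BQ$
\[
B(\pi \rtimes Q) \lra SW
\]
to the fiberwise unreduced suspension of $W$. In particular
$H_{j+1}(\pi) \cong \wt H_j(F)$ as $Q$-modules for all $j \geq 0$.
\end{Th}

Note that the base is not changed in Theorem \ref{thm-KT}. This allows
us to produce examples over tori.

\begin{Th} \label{thm-torus}
Let $k \geq 2$ be such that the stable stem $\pi^s_{k-1}$ is non-zero.
Then $\ZZ^k$ acts on a group $\pi$ of type F with trivial center so
that the following holds.
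\begin{enumerate}
\item There is a finite model of $B\pi$ on which every element of
$\ZZ^k$ acts by a simple homotopy equivalence.
\item The extension $1 \ra \pi \ra \pi \rtimes \ZZ^k \ra \ZZ^k \ra 1$
is not geometric.
\end{enumerate}
\end{Th}

For $k = 2p-2$ and $p$ odd the obstruction can be taken to be a class
of order $p$ in the first of the two groups computed in \cite{GKM}.
The case $k = 2$ has an elementary formulation.

\begin{Co} \label{cor-commute}
There are a group $\pi$ of type F and commuting automorphisms $\phi$,
$\psi$ of $\pi$ with the following property. On no compact manifold
$M \simeq B\pi$ are the outer classes of $\phi$ and $\psi$ induced by
homeomorphisms which commute up to isotopy.
\end{Co}

The homotopy groups of the nil-terms are torsion, and each element is
annihilated by the Frobenius operations $F_n$ for large $n$ \cite{GKM}.
One might therefore expect every extension to become geometric on a
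subgroup of finite index. This is false as well.

\begin{Co} \label{cor-virtual}
There is a non-geometric extension \textup{(\ref{ext})} of groups of
type F in which $\Gamma$ has no proper subgroup of finite index.
\end{Co}

For an application to group cohomology take $Y = \ast$. A finite
dimensional complex representation $V$ of $Q$ has Borel classes
$b_{4i+1}(V) \in H^{4i+1}(Q;\RR)$. By the index theorem of Bismut and
Lott \cite{BL}, see also \cite{DWW}, these classes vanish on the
alternating sum of the homology groups of the fiber of a smooth bundle
of compact manifolds. No such relation holds for the kernel of an
extension.

\begin{Co} \label{cor-Borel}
For every $i \geq 1$ there is an action of a group $Q$ of type F on a
group $\pi$ of type F such that
\[
\sum_j (-1)^j \, b_{4i+1}\big(H_j(\pi;\CC)\big) \neq 0
\quad \textup{in } H^{4i+1}(Q;\RR).
\]
\end{Co}

The proof of Theorem \ref{thm-KT} draws on three known ideas. From the
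reflection group trick of Davis \cite[chapter 11]{Davis} we take the
use of the dual cones of a flag triangulation. From Bestvina and Brady
\cite{BB} we take the principle that a kernel can be of type F for a
reason which is only visible in the homotopy type of a flag complex.
From \cite{BDH} and \cite{Maunder} we take the use of acyclic groups
to make a diagram $\pi_1$-injective. What is new is a space of step
functions with values in $BQ$, built on a triangulation of the
\emph{total} space $W$. It is aspherical, and its homotopy fiber over
$BQ$ is finite as soon as that of $W$ is.

Two questions remain open. We do not know whether the suspension can
be removed from Theorem \ref{thm-KT} when $F$ is simply connected.
Also, our construction does not produce Poincar\'e duality groups, so
it does not decide whether $w_Y$ can be non-zero when $B\pi$ is a
closed manifold.

\medskip

\noindent\textbf{Organization.} Section \ref{sec:prelim} fixes the
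terminology and states the results we quote. The spaces of step
functions are studied in section \ref{sec:step}. We prove Theorem
\ref{thm-KT} in section \ref{sec:KT}, and Theorem \ref{thm-real} with
Corollary \ref{cor-Borel} in section \ref{sec:real}. The remaining
statements are proved in section \ref{sec:trace}.


\section{Preliminaries} \label{sec:prelim}

We collect what we need about spaces over a base, about their Euler
characteristics and about aspherical spaces. All spaces have the
homotopy type of CW complexes. A space is called \emph{finite} if it
is homotopy equivalent to a finite complex, and \emph{aspherical} if
each of its components has a contractible universal cover. A map is
\emph{$\pi_1$-injective} if it is injective on fundamental groups at
every base point.

A map is \emph{acyclic} if its homotopy fibers have the homology of a
point. Equivalently, it induces an isomorphism in homology for every
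local coefficient system on the target. The first description shows
that acyclic maps are preserved by homotopy pullback. The second shows
that a homotopy colimit of acyclic maps is acyclic.

\subsection{Families}

Let $Y$ and $B$ be connected finite aspherical simplicial complexes
and put $Q = \pi_1 B$.

\begin{De}
A \emph{family} is a space $E$ with a map
$(y,p) \colon E \ra Y \times B$ such that the homotopy fiber of $p$ is
finite. We call this homotopy fiber the \emph{fiber} of $E$. Maps of
families are maps over $Y \times B$. The family is \emph{trivial} if
$p$ is equivalent to a projection $F \times B \ra B$, and
\emph{aspherical} if the space $E$ is aspherical. The
\emph{suspension} $SE$ is the homotopy pushout of
\[
Y \times B \longleftarrow E \lra Y \times B .
\]
\end{De}

The fiber is the pullback of $E$ to the universal cover $\wt B$, so it
carries an action of $Q$ and commutes with homotopy colimits. Hence a
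homotopy pushout of families is a family. So is the product
$E \times A$ of a family with a finite space, mapped to $Y \times B$
through $E$. The total space of a family is finite, by induction over
the cells of $B$. For $Y = \ast$ the family $SE$ is the usual
fiberwise unreduced suspension.

If $E$ is an aspherical family with connected fiber $F$, then $F$ is
aspherical, and $1 \ra \pi_1 F \ra \pi_1 E \ra Q \ra 1$ is an
extension of groups of type F. It splits if $p$ has a section.

\subsection{The Euler characteristic}

We use the finite version of $A$-theory \cite{Waldhausen85}. Thus
$A(Y)$ is the $K$-theory spectrum of the stable $\infty$-category
$\sC(Y)$ of finite $\Sph[\Omega Y]$-modules, or equivalently of finite
parametrized spectra over $Y$, and $\pi_0 A(Y) = \ZZ$. It differs from
the finitely dominated version at most in $\pi_0$. We write
$A(Y)^0(B) = [\Sigma^\infty_+ B, A(Y)]$.

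The fiberwise suspension spectrum of a family $E$ over $Y \times B$,
formed with a disjoint section, is a functor $B \ra \sC(Y)$. Its image
under the canonical homomorphism
$K_0(\mathrm{Fun}(B,\sC(Y))) \ra A(Y)^0(B)$ is denoted by $\chi_Y(E)$,
and the image of $\chi_Y(E)$ in $\Wh(Y)^0(B)$ by $w_Y(E)$. These are
the parametrized Euler characteristic and the parametrized Wall
obstruction of \cite{DWW}, pushed forward along $y$. They make sense
over any base and are natural in $B$ and in $Y$. The definition gives
\begin{align}
\chi_Y(E_1 \cup_{E_0} E_2) & = \chi_Y(E_1) + \chi_Y(E_2) - \chi_Y(E_0),
\label{additive} \\
\chi_Y(E \times A) & = \chi(A) \cdot \chi_Y(E) \label{product}
\end{align}
for a homotopy pushout and for a finite space $A$. An acyclic map of
families induces an equivalence of fiberwise suspension spectra, so it
preserves $\chi_Y$. If $F \ra Y$ is a map from a finite space, then
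$\chi_Y(F \times B)$ is the constant $\chi(F) \in \ZZ = \pi_0 A(Y)$.
Constants vanish in $\Wh(Y)^0(B)$.

\begin{Th}[Dwyer--Weiss--Williams] \label{DWW}
If $p \colon E \ra B$ is fiber homotopy equivalent to a bundle of
compact topological manifolds, then $w_Y(E) = 0$.
\end{Th}

This is the topological index theorem of \cite{DWW}, combined with the
naturality of assembly. Another proof is given in \cite{RS}.

Let $\sH^n_r$ be the monoid of self-equivalences of
$Y \vee \bigvee_r S^n$ as a retractive space over $Y$. Over
$B\sH^n_r$ there is a universal fibration $V^n_r$ with fiber
$Y \vee \bigvee_r S^n$ and with a map to $Y$. The following is
\cite[Theorem 2.2.1]{Waldhausen85}.

\begin{Th}[Waldhausen] \label{plus}
There is an acyclic map
\[
\hocolim_{n,r} B\sH^n_r \lra \Omega^\infty_0 A(Y)
\]
to the base point component. For $n$ even, its restriction to
$B\sH^n_r$ represents $\chi_Y(V^n_r)$ up to an additive constant.
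\end{Th}

\subsection{Aspherical spaces}

We use three sources of asphericity. The first is Gromov's link
condition: a finite dimensional cube complex is aspherical if the link
of each vertex is a flag complex \cite[II.5.20 and II.4.1]{BH}. The
second is the standard fact about graphs of spaces, see \cite{SW}.

\begin{Le} \label{gluing}
Let $E_1 \leftarrow E_0 \ra E_2$ be $\pi_1$-injective maps of
aspherical spaces. Then the homotopy pushout is aspherical, and $E_1$
and $E_2$ map to it $\pi_1$-injectively.
\end{Le}

The third is the finite Kan--Thurston theorem, which we quote from
\cite[Theorem A]{Leary}.

\begin{Th} \label{KT}
For every finite simplicial complex $K$ there are a finite aspherical
complex $T_K$ and an acyclic map $T_K \ra K$. An inclusion
$K \subset K'$ induces a $\pi_1$-injective map $T_K \ra T_{K'}$.
\end{Th}

The next statement goes back to \cite{BDH}. We include the short
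proof.

\begin{Le} \label{embed}
Every finite aspherical space $K$ admits a $\pi_1$-injective map to a
finite aspherical space $A$ with the homology of a point.
\end{Le}

\begin{proof}
After joining the components by arcs we may assume that $K$ is a
connected finite simplicial complex. Let $C = T_{K'}$, where $K'$ is
the cone on $K$. Then $C$ has the homology of a point. Let $A$ be the
homotopy pushout of
\[
K \times C \longleftarrow T_K \lra C .
\]
Both maps are $\pi_1$-injective. So $A$ is finite and aspherical, and
$K \ra K \times C \ra A$ is $\pi_1$-injective. The left map is a
homology isomorphism, hence so is $C \ra A$.
\end{proof}


\section{Spaces of Step Functions} \label{sec:step}

In this section we associate with a non-empty family $W$ an aspherical
family $X$. It is the union of $Y \times B$ and of a family $P$ made
of trivial pieces, and the two parts meet in a copy of $W$.

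\subsection{The construction}

Since the total space $W$ is finite, we can replace it by a finite
simplicial complex $L$. After barycentric subdivision and simplicial
approximation we may assume that $L$ is a flag complex and that
$y \colon L \ra Y$ and $p \colon L \ra B$ are simplicial. We number
the vertices of $L$ by $1, \ldots, m$, and we regard simplices as
subsets of $\{1, \ldots, m\}$. The empty simplex is allowed. We write
$|\sigma|$ for the closed geometric simplex and $\sigma^c$ for the
complement of $\sigma$ in $\{1, \ldots, m\}$.

Let $Z$ be the mapping cylinder of $(y,p) \colon L \ra Y \times B$,
with $L \subset Z$ as its free end. The projection of the cylinder
extends $y$ and $p$ to $Z$.

\begin{No}
For a point $z \in L$ with barycentric coordinates $z_1, \ldots, z_m$
let
\[
\sigma(z) = \{ \, i \mid z_i = \max\nolimits_j z_j \, \},
\]
and for $z \in Z \smallsetminus L$ let $\sigma(z) = \emptyset$. For a
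simplex $\sigma$ put
\[
D_\sigma = \{ z \in Z \mid \sigma(z) \supseteq \sigma \}, \qquad
\partial D_\sigma = \{ z \in Z \mid \sigma(z) \supsetneq \sigma \}.
\]
Thus $(D_\emptyset, \partial D_\emptyset) = (Z,L)$. For
$\sigma \neq \emptyset$ the space $D_\sigma$ is the dual cone of
$\sigma$ in $L$, and $\partial D_\sigma$ is its base.
\end{No}

\begin{De}
The \emph{space of step functions} is
\[
X = \{ \, (z,b_1,\ldots,b_m) \in Z \times B^m \mid
b_i = b_{i-1} \text{ for all } i \notin \sigma(z) \, \},
\]
where $b_0$ stands for $p(z)$. It is mapped to $Y \times B$ by
\[
(z,b_1,\ldots,b_m) \longmapsto (y(z), b_m).
\]
We denote by $P \subset X$ the subspace where $z \in L$, and for
$\sigma \neq \emptyset$ we denote by $P_\sigma \subset P$ the subspace
where $z \in |\sigma|$.
\end{De}

A point of $X$ over $z$ is a sequence in $B$ which starts at $p(z)$
and may jump at the times in $\sigma(z)$. The map to $B$ records the
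\emph{last} value. As soon as one jump is allowed, this value is
independent of $z$.

For a simplex $\sigma$ we embed $D_\sigma \times B^\sigma$ in $X$ by
filling in the coordinates with $i \notin \sigma$ according to the
rule $b_i = b_{i-1}$. Let $X_r \subset X$ be the closed subspace where
$\sigma(z)$ has at least $r$ elements. Then $X_0 = X$, $X_1 = P$,
$X_{m+1} = \emptyset$, and
\begin{equation} \label{strata}
X_r \text{ is obtained from } X_{r+1} \text{ by attaching }
D_\sigma \times B^\sigma \text{ along }
\partial D_\sigma \times B^\sigma
\end{equation}
for all simplices $\sigma$ with $r$ vertices. Indeed, the evident map
from the pushout to $X_r$ is a continuous bijection from a compact
space to a Hausdorff space. The case $r = 0$ reads
\begin{equation} \label{XZP}
X = Z \cup_L P .
\end{equation}
Here $Z$ consists of the constant sequences. On these $b_m = p(z)$, so
(\ref{XZP}) is a homotopy pushout over $Y \times B$, in which $L$
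carries its given map to $Y \times B$.

\subsection{Finiteness}

\begin{Pro} \label{finite}
Each $P_\sigma$ is a trivial aspherical family, and $P$ is the homotopy
colimit of the $P_\sigma$ over the poset of non-empty simplices of $L$.
The spaces $P$ and $X$ are families.
\end{Pro}

\begin{proof}
Let $\hat\sigma$ be the barycenter of $\sigma$. Restricting
(\ref{strata}) to $|\sigma|$, we see that $P_\sigma$ is obtained from
$\{\hat\sigma\} \times B^\sigma$ by successively attaching
\[
(D_\tau \cap |\sigma|) \times B^\tau \quad \text{along} \quad
(\partial D_\tau \cap |\sigma|) \times B^\tau,
\qquad \emptyset \neq \tau \subsetneq \sigma .
\]
When $z \in |\sigma|$ moves on a straight line to $\hat\sigma$, the set
$\sigma(z)$ stays constant until it becomes $\sigma$ at the end point.
So $D_\tau \cap |\sigma|$ and $\partial D_\tau \cap |\sigma|$ are both
star-shaped about $\hat\sigma$, and no attachment changes the homotopy
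type. Hence $\{\hat\sigma\} \times B^\sigma \ra P_\sigma$ is a homotopy
equivalence. The source is aspherical, and on it $b_m$ is the
projection to the last factor of $B^\sigma$. This proves the first
claim.

Since $p$ is simplicial, $P$ is a compact polyhedron and the
$P_\sigma$ are subpolyhedra. They cover $P$ and satisfy
$P_\sigma \cap P_\tau = P_{\sigma \cap \tau}$, the intersection being
empty if $\sigma \cap \tau$ is. So $P$ is their homotopy colimit. It is
therefore obtained from trivial families by finitely many homotopy
pushouts, and it is a family. Finally $Z \simeq Y \times B$ and
$L \simeq W$ are families, so $X$ is a family by (\ref{XZP}).
\end{proof}

\subsection{Asphericity}

\begin{Pro} \label{aspherical}
The space $X$ is aspherical.
\end{Pro}

\begin{proof}
We show that a covering space of $X$ is homotopy equivalent to a cube
complex which satisfies the link condition.

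Let $\wt Z$ be the universal cover of $Z$, which is contractible. Let
$\wt L$, $\wt D_\sigma$ and $\partial \wt D_\sigma$ be the preimages of
$L$, $D_\sigma$ and $\partial D_\sigma$. For $z \in \wt Z$ we define
$\sigma(z)$ using the image of $z$ in $Z$. Choose a lift
$\tilde p \colon \wt Z \ra \wt B$ of $p$. The preimage $\widehat X$ of
$X$ in $\wt Z \times \wt B^m$ is a covering space of $X$. It consists
of the points $(z, \tilde b_1, \ldots, \tilde b_m)$ such that
\[
\tilde b_i = q_i \cdot \tilde b_{i-1} \quad
\text{for some } q_i \in Q, \quad \text{whenever } i \notin \sigma(z),
\]
where $\tilde b_0 = \tilde p(z)$. The elements $q_i$ are unique, since
$Q$ acts freely on $\wt B$. They identify the part of $\widehat X$
over $D_\sigma \times B^\sigma$ with
$\wt D_\sigma \times \wt B^\sigma \times Q^{\sigma^c}$. By
(\ref{strata}), the space $\widehat X$ is built by successively
attaching
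\begin{equation} \label{cover-strata}
\wt D_\sigma \times \wt B^\sigma \times Q^{\sigma^c}
\quad \text{along} \quad
\partial \wt D_\sigma \times \wt B^\sigma \times Q^{\sigma^c}.
\end{equation}

Now let $U = (\wt Z \times Q^m)/\!\sim$, where $(z,q) \sim (z,q')$ if
$q_i = q'_i$ for all $i \notin \sigma(z)$. This space is built in the
same order by attaching $\wt D_\sigma \times Q^{\sigma^c}$ along
$\partial \wt D_\sigma \times Q^{\sigma^c}$. The map
\[
\widehat X \lra U, \qquad
(z, \tilde b_1, \ldots, \tilde b_m) \longmapsto
\big(z, (q_i)_{i \notin \sigma(z)}\big)
\]
is given on each piece (\ref{cover-strata}) by the projection which
forgets the contractible factor $\wt B^\sigma$. By the gluing lemma it
is a homotopy equivalence. The space $\wt Z$ is the mapping cylinder
of a map from $\wt L$ to a contractible space. Collapsing the latter
gives a homotopy equivalence from $\wt Z$ to the cone $C\wt L$ which
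is the identity on $\wt L$. So $U$ is homotopy equivalent to
\[
U' = (C\wt L \times Q^m)/\!\sim ,
\]
defined by the same relation, with $\sigma(z) = \emptyset$ for
$z \notin \wt L$.

It remains to show that $U'$ is aspherical. The complex $\wt L$ is
flag, being a covering space of a flag complex. For a simplex $\tau$
of $\wt L$ let $\bar\tau \subset \{1,\ldots,m\}$ be its image in $L$.
We identify the cone on $|\tau|$ with the cube $[0,1]^\tau$ by
$(z,s) \mapsto s z / \max_v z_v$, the cone point being $s = 0$. Then
the function $\sigma(-)$ records the coordinates which are equal to
$1$. This makes $U'$ a cube complex of dimension at most $m$. Its
cubes are the triples
\[
(\rho, \tau, q), \qquad \rho \subseteq \tau
\text{ simplices of } \wt L, \quad q \in Q^{\bar\rho^{\,c}},
\]
where the pair $(\rho,\tau)$ stands for the face of $[0,1]^\tau$ on
which the coordinates in $\rho$ equal $1$. The vertices are the
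triples $(\nu,\nu,q')$. Such a vertex lies in the cube $(\rho,\tau,q)$
if and only if $\rho \subseteq \nu \subseteq \tau$ and $q$ extends
$q'$. A cube containing the vertex is thus given by two independent
choices. The first is a possibly empty simplex
$\tau \smallsetminus \nu$ of the link of $\nu$. The second is a subset
$\bar\nu \smallsetminus \bar\rho$ of $\bar\nu$ together with a function
from this subset to $Q$. The link of the vertex is therefore the join
\[
\Lk_{\wt L}(\nu) \ast Q \ast \cdots \ast Q
\]
with one copy of the discrete set $Q$ for each vertex of $\nu$. Links
in flag complexes and joins of flag complexes are flag. So $U'$ is
aspherical, and hence so are $\widehat X$ and $X$.
\end{proof}

\begin{Rem}
If $B$ is a torus, we can use the jumps $b_i b_{i-1}^{-1}$ as
coordinates. Then $\pi_1 X$ is a graph-wreath product in the sense of
\cite{KM}, namely the semidirect product of a graph product of copies
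of $Q$ over $\wt L$ with $\pi_1 Z$. For $B = S^1$ the map $b_m$
restricts on this graph product to the homomorphism of \cite{BB}. For
non-abelian $Q$ a graph product has no such map to $Q$, and the step
functions replace it. The complex $U'$ is the one familiar from graph
products. It depends on the group $Q$ in the factor $Q^m$ only through
its cardinality, compare \cite{LP}.
\end{Rem}


\section{A Kan--Thurston Theorem for Fibrations} \label{sec:KT}

In this section we prove the following statement. Theorem \ref{thm-KT}
is the case $Y = \ast$.

\begin{Th} \label{KT-family}
Let $W$ be a non-empty family. Then there are an aspherical family $E$
and an acyclic map of families $E \ra SW$. The fiber of $E$ is
connected and $E \ra B$ has a section. Moreover, $E$ is obtained from
$W$ and from trivial families by finitely many homotopy pushouts and
products with finite spaces.
\end{Th}

Section \ref{sec:step} allows us to write $SW$ as a finite homotopy
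colimit of aspherical families. The maps in that diagram need not be
$\pi_1$-injective, and the next proposition repairs this. We first
deduce the theorem from it.

\begin{Pro} \label{padding}
Let $I$ be a finite poset and let $s \mapsto E_s$ be a commutative
diagram of aspherical families indexed by $I$. Then there are an
aspherical family $E$ and an acyclic map of families
$E \ra \hocolim_I E_s$. Each $E_s$ admits a map of families to $E$, and
$E$ is obtained by finitely many homotopy pushouts from families
$E_s \times A_s$ with $A_s$ finite.
\end{Pro}

\begin{proof}[Proof of Theorem \ref{KT-family}]
Let $I$ be the poset of non-empty simplices of $L$, enlarged by two
incomparable elements $+$ and $-$ which lie above all simplices. Put
\[
E_\sigma = P_\sigma, \qquad E_+ = X, \qquad E_- = Y \times B .
\]
The maps of the diagram are the inclusions and the structure maps
$P_\sigma \ra Y \times B$. By Propositions \ref{finite} and
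\ref{aspherical} this is a diagram of aspherical families. With all
pushouts understood as homotopy pushouts, Proposition \ref{finite} and
(\ref{XZP}) give equivalences of families
\[
\hocolim_I E_s \; \simeq \; X \cup_P (Y \times B)
\; \simeq \; Z \cup_L (Y \times B) \; \simeq \; SW .
\]
Let $E$ be the family provided by Proposition \ref{padding}. The fiber
of $SW$ is $Y \cup_F Y$, where $F \neq \emptyset$ is the fiber of $W$,
so it is connected. The fiber of $E$ maps to it acyclically, so it is
connected too. The map $E_- = Y \times B \ra E$ gives a section. The
last assertion follows from the last assertion of Proposition
\ref{padding}, from Proposition \ref{finite} and from (\ref{XZP}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{padding}]
Call a subset $J \subseteq I$ closed if $r \leq s \in J$ implies
$r \in J$. We construct a diagram $E'$ with a natural map
$E'_s \ra E_s$, treating the elements of $I$ one at a time in an order
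which refines the partial order. We write $C(J) = \colim_J E'$ for
closed $J$, and $C_s = C(\{ r \mid r < s \})$. We maintain the
following property for all closed sets $J' \subseteq J$ on which $E'$
is already defined:
\begin{equation} \label{induct}
C(J) \text{ is an aspherical family, and } C(J') \ra C(J)
\text{ is $\pi_1$-injective.}
\end{equation}

Let $s$ be the next element. By (\ref{induct}) the space $C_s$ is
finite and aspherical. Lemma \ref{embed} gives a $\pi_1$-injective map
$C_s \ra A_s$, where $A_s$ is finite, aspherical and has the homology
of a point. The maps $E'_r \ra E_r \ra E_s$ define a map
$C_s \ra E_s$. Let $E'_s$ be the mapping cylinder of
\[
C_s \lra E_s \times A_s ,
\]
mapped to $E_s$ by the projection. Then $E'_s$ is an aspherical
family, $C_s \ra E'_s$ is a $\pi_1$-injective cofibration, and
$E'_s \ra E_s$ is acyclic.

We check (\ref{induct}) by induction on the cardinality of $J$. It
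suffices to treat the case $J' \neq J$. Choose a maximal element $r$ of
$J \smallsetminus J'$. It is maximal in $J$, since $J'$ is closed, and
\[
C(J) = C(J \smallsetminus \{r\}) \cup_{C_r} E'_r
\]
is a homotopy pushout of aspherical families. The map
$C_r \ra C(J \smallsetminus \{r\})$ is $\pi_1$-injective by induction,
and $C_r \ra E'_r$ is so by construction. By Lemma \ref{gluing} the
family $C(J)$ is aspherical, and the composite
$C(J') \ra C(J \smallsetminus \{r\}) \ra C(J)$ is $\pi_1$-injective.

Put $E = \hocolim_I E'_s$. Since all the maps $C_s \ra E'_s$ are
cofibrations, $E$ is equivalent to $C(I)$, so it is an aspherical
family. The map $E \ra \hocolim_I E_s$ is a homotopy colimit of
acyclic maps. A point of $A_s$ gives a map of families
$E_s \ra E'_s \ra E$.
\end{proof}


\section{Realization} \label{sec:real}

In this section we pass from spaces to $K$-theory. We first work over
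a fixed base, where aspherical families turn out to have the same
Euler characteristics as arbitrary ones. Then we prove Theorem
\ref{thm-real} and Corollary \ref{cor-Borel}.

\begin{Pro} \label{fixed-base}
For every family $W$ there are a split extension \textup{(\ref{ext})}
of groups of type F with quotient $Q = \pi_1 B$ and a map
$B\Gamma \ra Y$ such that
\[
\chi_Y(B\Gamma) = \chi_Y(W) \in A(Y)^0(B).
\]
If the fiber of $W$ has a finite model on which all elements of $Q$
act by simple homotopy equivalences, then so has $B\pi$.
\end{Pro}

\begin{proof}
Apply Theorem \ref{KT-family} to $SW$. We obtain a split extension and
an acyclic map of families $B\Gamma \simeq E \ra SSW$. Using
(\ref{additive}) twice we get
\[
\chi_Y(E) = \chi_Y(SSW) = 2\chi(Y) - \chi_Y(SW) = \chi_Y(W).
\]
Trivial families have the property in the last sentence. By the sum
and product formulas for Whitehead torsion \cite[\S 23]{Cohen}, it is
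preserved by homotopy pushouts and by products with finite spaces. So
it passes from $W$ to $SW$ and then to $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-real}]
After subtracting a constant, $\xi$ is represented by a map
$K \ra \Omega^\infty_0 A(Y)$. Let $K_1$ be a CW model for the homotopy
pullback of this map and the map of Theorem \ref{plus}. Then
$K_1 \ra K$ is acyclic, so
$\Sigma^\infty_+ K_1 \ra \Sigma^\infty_+ K$ is an equivalence. Since
$K$ is finite, the inverse equivalence factors through
$\Sigma^\infty_+ K_2$ for some connected finite subcomplex
$K_2 \subset K_1$. Thus $K_2 \ra K$ is stably split. By Theorem
\ref{KT} there is an acyclic map $B \ra K_2$ from a connected finite
aspherical complex. The composite $c \colon B \ra K$ is again stably
split.

The map $B \ra \hocolim B\sH^n_r$ factors through some $B\sH^n_r$ with
$n$ even. Let $V$ be the pullback of $V^n_r$ to $B$. By Theorem
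\ref{plus} we have $c^\ast \xi = \chi_Y(V) + d$ for some $d \in \ZZ$.
Choose a finite complex $F$ with $\chi(F) = d$ and map it to a point
of $Y$. The family $W = V \sqcup (F \times B)$ satisfies
$\chi_Y(W) = c^\ast \xi$, and Proposition \ref{fixed-base} gives the
required extension.

For the last assertion take $Y = S^1$ and $K = S^k$. The nil-terms are
summands of $A(S^1)$ which map by (\ref{fund}) to $\Wh(S^1)$, so $x$
lifts to a class $\xi \in \pi_k A(S^1) \subset A(S^1)^0(S^k)$. Then
$w_{S^1}(B\Gamma) = c^\ast x$, which is non-zero since $c^\ast$ is
injective. By Theorem \ref{DWW} the extension is not geometric.
\end{proof}

\begin{Rem}
In Theorem \ref{thm-real} the base $BQ$ can be taken to be a closed
aspherical manifold. Indeed, $B$ is a retract of such a manifold
\cite[section 11.1]{Davis}, and we can pull back along the retraction.
\end{Rem}

\begin{proof}[Proof of Corollary \ref{cor-Borel}]
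The Borel class is given by a map of spectra
$K(\CC) \ra \Sigma^{4i+1} H\RR$, and it is non-zero on the image of
$K_{4i+1}(\ZZ)$ \cite{Borel}. The linearization map
$A(\ast) \ra K(\ZZ)$ is a rational equivalence \cite{Waldhausen78}. So
there is a class $\xi \in \pi_{4i+1} A(\ast)$ with
$b_{4i+1}(\xi) \neq 0$ in $H^{4i+1}(S^{4i+1};\RR)$. Apply Theorem
\ref{thm-real} to $\xi$. The image of $\chi_\ast(B\Gamma)$ in
$K(\CC)^0(BQ)$ is the class of the local system of chain complexes
$C_\ast(B\pi;\CC)$. The Postnikov filtration shows that this class is
$\sum_j (-1)^j [H_j(\pi;\CC)]$. Its Borel class is
$c^\ast b_{4i+1}(\xi) \neq 0$.
\end{proof}


\section{Examples via the Trace} \label{sec:trace}

This section is devoted to Theorem \ref{thm-torus} and Corollaries
\ref{cor-commute} and \ref{cor-virtual}. In these statements the base
is prescribed, so we need nil-classes which are carried by fibrations
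over spheres. They come from units in the spherical group ring of
$\ZZ$.

Let $\Lambda Y$ be the free loop space of $Y$, and let
$\Lambda' Y \subset \Lambda Y$ be the union of the components of
non-contractible loops. Recall the natural trace map
\[
\tr \colon A(Y) \lra \THH(\Sph[\Omega Y]) \simeq
\Sigma^\infty_+ \Lambda Y ,
\]
whose composite with the unit $\Sigma^\infty_+ Y \ra A(Y)$ is the
inclusion of the constant loops \cite{BHM}. By naturality, its
composite with the assembly map also factors through the constant
loops. So it induces a natural map
$\tr' \colon \Wh(Y) \ra \Sigma^\infty_+ \Lambda' Y$, where the target
is regarded as a quotient of $\Sigma^\infty_+ \Lambda Y$.

\begin{Pro} \label{unit}
Let $k \geq 2$ and $0 \neq \alpha \in \pi^s_{k-1}$. There is a class
$x_\alpha \in \pi_k \Wh(S^1)$ with the following properties.
\begin{enumerate}
\item For large even $n$ there is a fibration $V \ra S^k$ with fiber
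$S^1 \vee S^n$ and with a map $V \ra S^1$ such that
$w_{S^1}(V) = x_\alpha$.
\item The order of $x_\alpha$ divides the order of $\alpha$.
\item We have $\tr'(x_\alpha) \neq 0$.
\end{enumerate}
\end{Pro}

We postpone the proof and first draw the conclusions.

\begin{proof}[Proof of Theorem \ref{thm-torus}]
Let $B$ be the torus $T^k$ and let $c \colon T^k \ra S^k$ be the
collapse onto the top cell. It is stably split. Choose
$\alpha \neq 0$ and apply Proposition \ref{fixed-base} to
$W = c^\ast V$ with $Y = S^1$. The resulting extension has
$w_{S^1}(B\Gamma) = c^\ast x_\alpha \neq 0$, so it is not geometric by
Theorem \ref{DWW}. Since $S^k$ is simply connected, every element of
$\ZZ^k$ acts on the fiber of $W$ by a map homotopic to the identity.
This gives (1). Restricting the equation
$\chi_{S^1}(B\Gamma) = \chi_{S^1}(W)$ to a point we find
$\chi(B\pi) = \chi(S^1 \vee S^n) = 1$. A group of type F with non-zero
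Euler characteristic has trivial center \cite{Gottlieb}.
\end{proof}

For an odd prime $p$, an element $\alpha \in \pi^s_{2p-3}$ of order
$p$ gives the obstruction of order $p$ mentioned in the introduction.

\begin{proof}[Proof of Corollary \ref{cor-commute}]
Take $k = 2$ in Theorem \ref{thm-torus}, which is possible since
$\pi^s_1 = \ZZ/2$. Let $\phi$ and $\psi$ be the actions of the two
generators of $\ZZ^2$. Two homeomorphisms of $M$ inducing them define
an $M$-bundle over $S^1 \vee S^1$. An isotopy from their commutator to
the identity extends it over $T^2$. Since $\pi$ has trivial center,
fibrations with fiber $B\pi$ are classified by maps to $B\Out(\pi)$.
So this bundle would be fiber homotopy equivalent to
$B(\pi \rtimes \ZZ^2) \ra T^2$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-virtual}]
Let $H$ be Higman's group. It is non-trivial and has no non-trivial
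finite quotient \cite{Higman}, and it has a finite $2$-dimensional
classifying space with the homology of a point \cite{DV}. In
particular it is torsion-free. Fix $1 \neq a \in H$.

Let $Q = H \ast_{\langle a \rangle} H$. It has a finite
$2$-dimensional classifying space $B$ with the homology of $S^2$. By
Hopf's theorem there is a homology isomorphism $c \colon B \ra S^2$,
and this is a stable equivalence. Let $G = H \ast H$ and $Y = BG$. Let
$j \colon S^1 \ra Y$ represent the product $g$ of the two copies of
$a$. By the normal form in free products, the powers $g^l$ with
$l \neq 0$ are non-trivial and pairwise non-conjugate, and each has
centralizer $\langle g \rangle$. So $\Lambda' S^1 \ra \Lambda' Y$ is
an equivalence onto a union of components. It follows from Proposition
\ref{unit} that $j_\ast x_\eta \in \pi_2 \Wh(Y)$ has order $2$, where
$\eta$ generates $\pi^s_1$. Proposition \ref{fixed-base}, applied to
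$c^\ast V$ with its map to $Y$, now gives an aspherical family $E$
with connected fiber such that $w_Y(E) = c^\ast j_\ast x_\eta$ has
order $2$.

We enlarge $E$ so as to remove its finite covers. Choose non-trivial
generators $g_1, \ldots, g_r$ of the torsion-free group $\pi_1 E$. For
each $i$ amalgamate $\pi_1 E$ with a copy of $H$ along $g_i = a$. The
result is a group $N$ of type F which contains $\pi_1 E$. It is
generated by copies of $H$, so it has no non-trivial finite quotient.
Put $A = BN \times B$. Then $\chi(A)$ is even, and there is a
$\pi_1$-injective map $E \ra A$. Using this map in the last factors we
form the homotopy pushout $E^\sharp$ of the families
\[
E \times A \longleftarrow E \lra (Y \times B) \times A .
\]
By Lemma \ref{gluing} it is an aspherical family, and its fiber is
connected. By (\ref{additive}) and (\ref{product}) we have
\[
w_Y(E^\sharp) = (\chi(A) - 1) \cdot w_Y(E) \neq 0 .
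\]
So the extension with $\Gamma = \pi_1 E^\sharp$ is not geometric. A
homomorphism from $\Gamma$ to a finite group is trivial on $G$, on $Q$
and on both copies of $\pi_1 A$, since these groups are generated by
copies of $H$. Thus it is trivial on the right vertex group and on the
edge group. The left vertex group $\pi_1 E \times \pi_1 A$ is
generated by the edge group and $\pi_1 A$. Hence the homomorphism is
trivial.
\end{proof}

\begin{proof}[Proof of Proposition \ref{unit}]
Let $R = \Sph[\ZZ]$ and $R_+ = \Sph[\NN]$, where $\NN \subset \ZZ$ is
the submonoid generated by $t$. By the James splitting,
$\Sph[\Omega S^k]$ is the free associative $\Sph$-algebra on a class
$u$ of degree $k-1$ in its augmentation ideal. Hence there is a map of
augmented $\Sph$-algebras
\[
f \colon \Sph[\Omega S^k] \lra R_+ \lra R, \qquad
u \longmapsto \alpha \cdot (t-1).
\]
Let $\iota \in \pi_k A(S^k)$ be the image of the fundamental class
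under the unit map. Put
$\xi = f_\ast \iota \in \pi_k K(R) = \pi_k A(S^1)$, and let $x_\alpha$
be the image of $\xi$ in $\pi_k \Wh(S^1)$.

The unit map classifies the tautological local system of free
$\Sph[\Omega S^k]$-modules of rank one on $S^k$. So $\xi$ is the image
of the element of $\pi_k B\GL_1(R) \cong \pi_{k-1} R$ which
corresponds to $\pm\alpha \cdot (t-1)$. This proves (2). For $Y = S^1$
the monoid $\sH^n_1$ consists of the invertible components of
$\Omega^n(S^n \wedge \ZZ_+)$, so
$B\GL_1(R) \simeq \hocolim_n B\sH^n_1$. Our element therefore comes
from a map $S^k \ra B\sH^n_1$ for large even $n$. The pullback $V$ of
$V^n_1$ satisfies (1).

For (3), let $\mathbb{A}$ be any augmented $\Sph$-algebra, with
augmentation ideal $\overline{\mathbb{A}}$. Let $\beta(\mathbb{A})$ be
the reduced bar construction, that is, the cofiber of
$\Sph \ra \Sph \wedge_{\mathbb{A}} \Sph$. There are natural maps
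\[
\THH(\mathbb{A}) \xrightarrow{\ e \ } \beta(\mathbb{A})
\xleftarrow{\ s \ } \Sigma \overline{\mathbb{A}} .
\]
The first is induced by the augmentation on coefficients, and the
second is the inclusion of the $1$-skeleton. For
$\mathbb{A} = \Sph[\Omega Y]$ we have
$\beta(\mathbb{A}) = \Sigma^\infty Y$, and the two maps are induced by
the evaluation maps $\Lambda Y \ra Y$ and $\Sigma \Omega Y \ra Y$. In
particular both $e(\tr \iota)$ and $s(u)$ are the fundamental class of
$S^k$, up to sign. Naturality with respect to $f$ gives
\[
e(\tr \xi) = \pm s\big(\alpha \cdot (t-1)\big)
= \pm \alpha \cdot [S^1] \neq 0
\quad \text{in } \pi_k \Sigma^\infty S^1 .
\]
Now decompose $\THH(R) = \Sigma^\infty_+ \Lambda S^1$ by the degree of
loops. The class $\tr \xi$ comes from $\THH(R_+)$. The summand of
degree zero of $\THH(R_+)$ is $\Sph$, because the only way to write $0$
as a sum in $\NN$ is with all terms zero. This summand maps to the
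constant loop at the base point, and $e$ annihilates it. Since
$e(\tr \xi) \neq 0$, the class $\tr \xi$ has a non-zero component in
some non-zero degree. This means that $\tr'(x_\alpha) \neq 0$.
\end{proof}


\end{document}
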